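\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{convention}{Convention}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{$s$-points and the $3\rm d$ Marchenko equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
R.~Newton's method in $3\rm d$ inverse scattering finds the wave function at each point from a linear Riemann--Hilbert problem, or from the equivalent Marchenko equation, under the hypothesis that the solution is unique. Belishev and Vakulenko showed that the related factorization of the $S$-matrix breaks down at $s$-points, where incoming spherical waves fail to control the acoustical system. We show that the method itself can break down, and we repair it. Even without bound states, the equation can be degenerate on an open set filling all but an arbitrarily small part of a ball that contains the potential. A solution can also pass Newton's consistency test (the `miracle') on a ball and give a wrong potential there. However, once universal linear conditions at zero energy are added, the problem has exactly one solution at every point. This holds for every real $q\in C_0^\infty(\R^3)$ without a zero energy state, bound states being allowed. For data not known to come from a potential, the same conditions imply the miracle.
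\end{abstract}
\setcounter{section}{-1}

\section{Introduction}
\subsection{Dynamical system}
By a {\it potential} we mean a real function $q\in C_0^\infty(\R^3)$, and we put $H=-\Delta+q$. Belishev and Vakulenko \cite{BV1,BV2} study the system
\begin{align}
&u_{tt}+Hu=0,\qquad u|_{|x|<-t}=0,\label{sys1}\\
&\lim_{s\to\infty}s\,u((s+\tau)\omega,-s)=f(\tau,\omega),\label{sys2}
\end{align}
driven by a control $f\in L_2([0,\infty)\times S^2)$. Its {\it defect subspace} is the orthogonal complement in $L_2(\R^3)$ of all the states $u^f(\cdot,0)$. Moving the focus to a point $a$, that is, replacing $q$ by $q(\cdot+a)$, gives a defect subspace ${\cal D}_a$. If ${\cal D}_a\ne\{0\}$, then $a$ is an {\it $s$-point}. These points form the set $\Upsilon_q$.

\subsection{$s$-points and R.~Newton's method}
Let $\psi(x,k,\theta)$ be the scattering solution with incident wave $e^{ik\theta\cdot x}$. It obeys
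\begin{equation}\label{jump}
\psi(x,k,\cdot)=\Sigma(k)\,\psi(x,-k,\cdot),\qquad k\in\R,
\end{equation}
where $\Sigma(k)$ is the $S$-matrix composed with the reflection $(Qg)(\theta)=g(-\theta)$. If $H$ has no bound states, then
\begin{gather}
\psi=e^{ik\theta\cdot x}(1+\hat\eta),\qquad
\hat\eta(x,k,\theta):=\int_0^\infty\eta(x,s,\theta)e^{iks}\,ds,\label{eta}\\
q(x)=-2\,\theta\cdot\nabla_x\eta(x,0,\theta).\label{miracle}
\end{gather}
For fixed $x=a$, (\ref{jump}) and (\ref{eta}) lead to a Fredholm equation $(I-G_a)\hat\eta=g_a$, the {\it generalized Marchenko equation}. Newton's method \cite{N1,N2,N3} is to solve it and apply (\ref{miracle}). The right side of (\ref{miracle}) must come out independent of $\theta$. This is the {\it miracle}, which serves as the test that the data belong to a potential.

The method presupposes that $1$ is not an eigenvalue of $G_a$. The factorization of the $S$-matrix requires the same of $-1$ (see \cite{N3,AM}). It is shown in \cite{BV2} that the factorization fails at $s$-points, and that bound states always produce such points. Typically they form surfaces, across which one could hope to recover $q$ by continuity. Whether they invalidate the method is left undecided there.

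\subsection{Results}
We keep the standing assumption of \cite{BV2}.
\begin{convention}\label{c1}
The only solution of $H\varphi=0$ in $\R^3$ that tends to zero at infinity is $\varphi=0$.
\end{convention}
Let ${\cal S}_l$ be the space of spherical harmonics of degree $l$. The component of a function $F$ in ${\cal S}_l$ is denoted by $F_l$. By the {\it threshold conditions} on $F(k,\theta)$ we mean
\begin{equation}\label{thr}
F_l(k,\cdot)=O(k^l)\quad\text{as }k\to0,\qquad l=1,2,\dots
\end{equation}
They are linear and involve neither $q$ nor $a$. We prove the following.
\begin{itemize}
\item {\it With the threshold conditions added, Newton's Riemann--Hilbert problem has exactly one solution, namely $\psi(a,\cdot,\cdot)$, for every potential and every $a\in\R^3$} (Theorem \ref{t1}). Bound states and $s$-points are allowed. On a bounded set of points $a$, finitely many conditions suffice.
\item {\it For data not assumed to come from a potential, the threshold conditions imply the miracle and the Schr\"odinger equation} (Theorem \ref{t2}). No uniqueness hypothesis is needed.
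\item Without these conditions the method fails. {\it There are potentials with no bound states for which $1$ and $-1$ are eigenvalues of $G_a$, of any prescribed multiplicity or more, on an open set that nearly fills a ball containing the support} (Theorem \ref{t3}). Moreover, {\it a solution of the Marchenko equation can satisfy the miracle on a ball and give a wrong potential there} (Theorem \ref{t4}).
\end{itemize}
So $\Upsilon_q$ can have interior points. As a by-product, the absence of bound states does not imply $\Upsilon_q=\emptyset$, contrary to the conjecture in \cite{BV1,BV2}, which is repeated as a question in \cite{BV4}.

That the $S$-matrix determines $q$ is classical, and other reconstructions are known \cite{F,BV3}. Our subject is the validity of the Marchenko approach. Conditions (\ref{thr}) are Helgason's moment conditions for the Radon transform \cite{He}. Section 1 uses unique continuation as the boundary control method does, and the dimension count in section 2 is in the spirit of Baker--Akhiezer functions \cite{Kr}. The earlier examples closest to section 3 concern Jacobians of solutions of elliptic equations. These can change sign for a scalar conductivity \cite{BMN} and vanish on an open set for an anisotropic one \cite{JK}.

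\section{$s$-points and threshold conditions}
\subsection{Scattering matrix}
Let $R_0(k)$ be the convolution with $e^{ik|x|}/4\pi|x|$. The function $\psi$ solves $\psi=e^{ik\theta\cdot x}-R_0(k)q\psi$, and
\begin{align*}
&A(k,\theta',\theta)=-\frac1{4\pi}\int e^{-ik\theta'\cdot y}q(y)\psi(y,k,\theta)\,dy,\\
&(\Sigma(k)g)(\theta)=g(-\theta)+\frac{ik}{2\pi}\int_{S^2}A(k,\theta',\theta)\,g(-\theta')\,d\theta'.
\end{align*}
Let $-\kappa_j^2$, $\kappa_j>0$, be the distinct eigenvalues of $H$. We call $\eta$ {\it regular} in an open set ${\cal O}\subset\R^3$ if it is smooth on ${\cal O}\times[0,\infty)\times S^2$ and all its derivatives decay faster than any power of $s$, locally uniformly in $x$. The following facts are standard under Convention \ref{c1}.
\begin{enumerate}
\item $\psi$ and $\Sigma$ are holomorphic near the half-plane $\Im k\ge0$, except for simple poles at $i\kappa_j$. For real $k$ we have (\ref{jump}) and $\psi(x,-k,\theta)=\overline{\psi(x,k,\theta)}$. The operator $\Sigma(k)$ is unitary, and $\Sigma(k)-Q$ is compact and tends to zero in norm as $k\to\pm\infty$ \cite{N3,DZ}.
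\item For large $\Im k$, (\ref{eta}) holds with $\eta$ equal to a regular function plus terms $c_j(x,\theta)e^{\kappa_js}$. This combines the progressing wave expansion \cite{RU} with local energy decay \cite[Ch.~3]{DZ}.
\item The map $h\mapsto(2\pi)^{-3/2}\int h\psi\,dx$ annihilates the eigenfunctions of $H$. It is unitary from their orthogonal complement onto $L_2(\R_+\times S^2;k^2dk\,d\theta)$ and turns $H$ into multiplication by $k^2$ \cite{I}.
\end{enumerate}
Let ${\cal H}^+\subset L_2(\R\times S^2)$ be the Hardy space of the upper half-plane, and $P^+$ the orthogonal projection on it. Put
\begin{gather*}
(J_af)(k)=e^{-ik\theta\cdot a}\,\Sigma(k)\,e^{-ik\theta\cdot a}f(-k),\qquad G_a=P^+J_a|_{{\cal H}^+},\\
{\cal K}_a^\pm=\{f\in{\cal H}^+\,|\,J_af=\pm f\}.
\end{gather*}
The operator $G_a$ does not change if $\Sigma$ is replaced by $\Sigma-Q$. So it is a Hankel operator whose symbol is continuous, compact-valued and zero at infinity. Hence $G_a$ is compact and norm continuous in $a$, and $\dim{\cal K}_a^\pm<\infty$. Since $J_a$ is unitary, ${\cal K}^\pm_a={\rm Ker}\,(I\mp G_a)$. In the absence of bound states the Marchenko equation is
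\begin{equation}\label{march}
(I-G_a)\hat\eta=P^+(J_a1-1),
\end{equation}
and its solutions differ by elements of ${\cal K}^+_a$.

For $\chi\in{\rm Ker}\,(H+\kappa_j^2)$ put $Y_\chi(\theta)=\int e^{-\kappa_j\theta\cdot y}q\chi\,dy$, and let ${\cal Y}_j$ be the space of these functions. From $\psi=e^{ik\theta\cdot x}-(H-k^2)^{-1}qe^{ik\theta\cdot x}$ we see that the residues of $\psi$ and $\Sigma$ at $i\kappa_j$ are nonzero multiples of $\sum\chi(x)Y_\chi$ and $\sum(\cdot,Y_\chi)Y_\chi$. Here $\chi$ runs over a real orthonormal basis of the eigenspace. Thus ${\cal Y}_j$ is the range of the residue of $\Sigma$, and the $S$-matrix determines both $\kappa_j$ and ${\cal Y}_j$.

\subsection{Theorem 1}
Newton's problem at the point $a$ is to find $F(k,\theta)$ such that
\begin{align}
&e^{-ik\theta\cdot a}F-1-\sum_j\frac{e^{\kappa_j\theta\cdot a}\,Y_j(\theta)}{k-i\kappa_j}\in{\cal H}^+
\quad\text{for some }Y_j\in{\cal Y}_j,\label{RH1}\\
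&F(k)=\Sigma(k)F(-k),\qquad k\in\R.\label{RH2}
\end{align}
By (\ref{RH2}) and Morera's theorem, every solution extends holomorphically to a fixed disc centered at $k=0$. So (\ref{thr}) makes sense. It says that the $j$-th Taylor coefficient of $F$ is a polynomial in $\theta$ of degree at most $j$. This property is preserved under multiplication by $e^{\pm ik\theta\cdot a}$. In terms of (\ref{eta}), it says the same of the moments $\int_0^\infty s^j\eta\,ds$.

\begin{theorem}\label{t1}
For every potential obeying Convention \ref{c1} and every $a\in\R^3$, the function $F=\psi(a,\cdot,\cdot)$ is the only solution of (\ref{RH1}), (\ref{RH2}), (\ref{thr}). For $a$ in a given bounded set, this remains true if (\ref{thr}) is imposed only for $l\le L$, with $L$ large enough.
\end{theorem}
Once $\psi$ is found, $q=(\Delta+k^2)\psi/\psi$ for large $k$. The proof is given in section 1.4. It rests on the construction below, which turns a spurious solution into states concentrated near $a$.

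\subsection{Localized states}
\begin{lemma}\label{l1}
Let $F$ be the difference of two solutions of (\ref{RH1}), (\ref{RH2}), (\ref{thr}) with $a=0$. Let $\phi\in C_0^\infty(-1,1)$ be even with $\int\phi=1$, and put $\hat\phi(k)=\int_\R\phi(t)e^{ikt}dt$. For each small $\eps>0$ there is a smooth $h$ supported in $|x|\le\eps$ such that
\begin{equation}\label{hF}
\int h\psi\,dx=\hat\phi(\eps k)F(k,\theta),\qquad\|h\|_{L_2}\le C\eps^{-1}.
\end{equation}
\end{lemma}
{\bf Proof}\quad Let ${\rm supp}\,q\subset\{|x|<R\}$, $\eps<R$, and $r=|x|$. Put ${\sf h}_l=(-i)^lh_l^{(1)}$, where $h_l^{(1)}$ is the spherical Hankel function. Thus $ze^{-iz}{\sf h}_l(z)$ is a polynomial of degree $l$ in $1/z$. For $g$ supported in $r\le R$, the addition theorem gives
\begin{equation}\label{add}
(R_0(k)g)_l=\frac{ik}{4\pi}\,{\sf h}_l(kr)\Big(\int e^{ik\theta\cdot y}g(y)\,dy\Big)_l,\qquad r>R.
\end{equation}
The residue of $F$ at $i\kappa_j$ is $Y_{\chi_j}$ for some $\chi_j\in{\rm Ker}\,(H+\kappa_j^2)$. Since $\chi_j=-R_0(i\kappa_j)q\chi_j$,
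\begin{equation}\label{chi}
(\chi_j)_l=\frac{\kappa_j}{4\pi}\,{\sf h}_l(i\kappa_jr)\,(Y_{\chi_j})_l,\qquad r>R.
\end{equation}

\noindent{\it Step 1: compact support.}\quad Note that $F\in L_2(\R\times S^2)$. Put $\tilde F=\hat\phi(\eps k)F$ and
$$
w(x,k)=\int_{S^2}\overline{\psi(x,k,\theta)}\,\tilde F(k,\theta)\,d\theta,\qquad
h^c=\frac1{(2\pi)^{3}}\int_0^\infty w(\cdot,k)\,k^2dk.
$$
By fact 3, $h^c$ is smooth, its transform $\int h^c\psi\,dx$ equals $\tilde F$ for $k>0$, and $\|h^c\|\le C\|k\tilde F\|\le C\eps^{-1}$.

Both $\psi$ and $\tilde F$ satisfy (\ref{RH2}), and $\Sigma$ is unitary. Hence $w$ is even in $k$. For $r>R$, the scattered part of $\overline\psi=\psi(x,-k,\theta)$ contributes to $w_l$ only a multiple of ${\sf h}_l(-kr)$, by (\ref{add}). The plane wave contributes $2\pi[{\sf h}_l(kr)+(-1)^l{\sf h}_l(-kr)]\tilde F_l(k)$. This fixes the coefficient of ${\sf h}_l(kr)$, and evenness fixes the other one:
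$$
w_l=2\pi\big[{\sf h}_l(kr)\tilde F_l(k)+{\sf h}_l(-kr)\tilde F_l(-k)\big].
$$
Therefore
$$
h^c_l=\frac1{4\pi^2}\int_\R{\sf h}_l(kr)\,\tilde F_l(k)\,k^2dk,\qquad r>R.
$$
The threshold conditions remove the pole of the integrand at $k=0$. As $r>\eps$, we may close the contour in the upper half-plane. By (\ref{chi}), the residues give $h_l^c=-2i\sum\kappa_j\hat\phi(i\eps\kappa_j)(\chi_j)_l$. So
$$h:=h^c+2i\sum_j\kappa_j\hat\phi(i\eps\kappa_j)\chi_j$$
vanishes for $r>R$. It satisfies (\ref{hF}) for $k>0$, and hence, by analyticity, for $\Im k>0$.

\smallskip
\noindent{\it Step 2: shrinking the support.}\quad Let $u_{tt}+Hu=0$, $u|_{t=0}=0$, $u_t|_{t=0}=h$. For large $\Im k$,
$$\int_0^\infty e^{ikt}u\,dt=(H-k^2)^{-1}h=R_0(k)g,\qquad g=h-q(H-k^2)^{-1}h,$$
and $\int e^{ik\theta\cdot y}g\,dy=\int h\psi\,dy=\tilde F$. By (\ref{add}), for $r>R$ the transform of $u_l$ is $O(|k|^{-2}e^{-(r-\eps)\Im k})$. The Paley--Wiener theorem and the oddness of $u$ in $t$ give $u=0$ for $r>R$, $|t|<r-\eps$.

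By Tataru's theorem \cite{T}, a solution of $u_{tt}+Hu=0$ that vanishes near a segment $\{x_0\}\times(-T,T)$ vanishes for $|x-x_0|+|t|<T$. So $h=0$ in the ball $|x-x_0|<|x_0|-\eps$ whenever $|x_0|>R$. These balls cover $\{|x|>\eps\}$. $\square$

\subsection{Proof of Theorem \ref{t1}}
By section 1.1, $\psi(a,\cdot,\cdot)$ satisfies (\ref{RH1}) and (\ref{RH2}). It also satisfies (\ref{thr}), because $e^{ik\theta\cdot x}$ does, and the operator $(I+R_0(k)q)^{-1}$ is holomorphic at $k=0$ and independent of $\theta$.

To prove uniqueness, move $a$ to the origin and let $F$ be the difference of two solutions. The function $h$ of Lemma \ref{l1} has $\|h\|_{L_1}\le C\eps^{3/2}\|h\|_{L_2}\le C\eps^{1/2}$. Letting $\eps\to0$ in (\ref{hF}) gives $F=0$.

Suppose the last assertion is false. Then there are points $a_n\to a$ and differences $e^{ik\theta\cdot a_n}f_n$ of solutions at $a_n$ that obey (\ref{thr}) for $l\le n$ and have $\|f_n\|=1$. The pole parts $f_n^-=f_n-P^+f_n$ form a precompact sequence, since $\dim{\cal Y}_j<\infty$. So do the functions
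$$P^+f_n=G_{a_n}P^+f_n+P^+J_{a_n}f_n^-.$$
A subsequence therefore converges to a nonzero solution of the homogeneous problem at $a$. The holomorphic extensions converge in $L_2$ on a disc centered at $k=0$, so the Taylor coefficients converge. Hence the limit obeys all the conditions (\ref{thr}), which contradicts uniqueness. $\square$

\section{Threshold conditions and the miracle}
\subsection{Theorem 2}
In this section no potential is given. We assume only that $\Sigma(k)$, $k\in\R$, is a norm continuous family of operators in $L_2(S^2)$, that $\Sigma(0)=Q$, and that $\Sigma(k)-Q$ is compact and tends to zero in norm as $k\to\pm\infty$. The spaces ${\cal K}_a^\pm$ are defined as before, and they are finite-dimensional for the same reason.

\begin{theorem}\label{t2}
Let $\eta$ be regular in an open set $\cal O$, and let $F=e^{ik\theta\cdot x}(1+\hat\eta)$ satisfy (\ref{RH2}) and (\ref{thr}) for each $x\in\cal O$.

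{\rm(i)} The function $V=-2\,\theta\cdot\nabla_x\eta(x,0,\theta)$ does not depend on $\theta$, and $(-\Delta+V)F=k^2F$ in $\cal O$.

{\rm(ii)} Suppose also that ${\cal O}=\R^3$, that $V$ is real and compactly supported, and that $\hat\eta$ is bounded in $x$ for each $\theta$ and each $k$ with $\Im k>0$. Then $F$ is the scattering solution of $V$, and $\Sigma$ is the corresponding operator of section 1.1.
\end{theorem}
Conversely, all these hypotheses hold for the data of any potential that obeys Convention \ref{c1} and has no bound states. Thus the threshold conditions can take the place of the miracle as the test of the data.

\subsection{Counting solutions}
Fix $a\in\cal O$. For $n\ge0$ let ${\cal M}_n(a)$ be the space of solutions of (\ref{RH2}), (\ref{thr}) of the form
\begin{equation}\label{Mn}
E=e^{ik\theta\cdot a}\Big(\sum_{j=0}^nc_j(\theta)k^j+\hat\zeta(k,\theta)\Big),
\end{equation}
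where $c_j$ and $\zeta(s,\theta)$ are smooth, and $\zeta$ decays rapidly with all its derivatives. Since $k\hat\zeta=i\zeta|_{s=0}+i\widehat{\zeta_s}$, the bracket has a full expansion in decreasing powers of $k$. Conditions (\ref{RH2}) and (\ref{thr}) are preserved by differentiation in $x$ and by multiplication by $k^2$. In particular, $\partial_x^\alpha F(a)$ lies in ${\cal M}_{|\alpha|}(a)$ and has top coefficient $(i\theta)^\alpha$.

Let ${\cal L}_n$ be the space of the top coefficients $c_n$ of elements of ${\cal M}_n(a)$. Let $\Pi_n$ be the space of homogeneous polynomials of degree $n$, restricted to $S^2$. We have just seen that $\Pi_n\subset{\cal L}_n$.

\begin{lemma}\label{l2}
${\cal L}_n=\Pi_n$ for all large $n$.
\end{lemma}
{\bf Proof}\quad We estimate $\dim{\cal M}_n(a)$ by looking at $k=0$. Suppose that $E=k^jg(\theta)+O(k^{j+1})$. By (\ref{thr}), $g$ is a polynomial of degree at most $j$. By (\ref{RH2}), $g=(-1)^jQg$. Hence $g\in\Pi_j$. It follows that the elements with $E=O(k^{n+1})$ have codimension at most $\sum_{j\le n}\dim\Pi_j$ in ${\cal M}_n(a)$. For such an element, $k^{-n-1}e^{-ik\theta\cdot a}E$ lies in ${\cal K}^+_a$ if $n$ is odd and in ${\cal K}_a^-$ if $n$ is even. Therefore
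$$
\sum_{j\le n}\dim{\cal L}_j\le\dim{\cal M}_n(a)\le\sum_{j\le n}\dim\Pi_j+\dim{\cal K}_a^++\dim{\cal K}_a^-.
$$
So ${\cal L}_j\ne\Pi_j$ for only finitely many $j$. $\square$

\subsection{Proof of Theorem \ref{t2}}
(i) Let $E(x)\in{\cal M}_0(x)$, $x\in\cal O$, be a family with smooth $c_0$ and regular $\zeta$. Suppose that for some integer $d\ge0$
$$e^{-ik\theta\cdot x}E=k^{-d}g(x,\theta)+O(k^{-d-1}),\qquad k\to\infty,\ x\in{\cal O}.$$
For $|\alpha|=n+d$, the function $\partial^\alpha_xE(a)$ lies in ${\cal M}_n(a)$ and has top coefficient $(i\theta)^\alpha g(a,\theta)$. By Lemma \ref{l2},
$$g(a,\cdot)\,\Pi_{n+d}\subset\Pi_n\qquad\text{for large }n.$$
If $d=0$, multiplication by $g(a,\cdot)$ has an eigenvector in $\Pi_n$, so $g(a,\cdot)$ is constant. If $d>0$, it annihilates a nonzero polynomial, since $\dim\Pi_{n+d}>\dim\Pi_n$. In that case $g(a,\cdot)=0$.

The family $(\Delta+k^2)F$ has $d=0$ and $g=V$, so $V$ does not depend on $\theta$. The family $E=(\Delta+k^2-V)F$ then has $d\ge1$, and by induction its whole expansion vanishes. Consequently all the functions $k^{2j}e^{-ik\theta\cdot a}E(a)$, $j\ge0$, lie in the finite-dimensional space ${\cal K}_a^+$. This forces $E(a)=0$.

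(ii) Put $c=e^{-ik\theta\cdot x}(F+R_0(k)VF)$. For $\Im k>0$ this function is bounded in $x$ and solves $(\Delta+2ik\theta\cdot\nabla)c=0$. The symbol of this operator vanishes only at the origin, so $c=c(k,\theta)$ does not depend on $x$. By continuity the same holds for real $k$. Taking $x=0$, we see that $c$ is holomorphic for $\Im k>0$, is bounded and continuous for $\Im k\ge0$, and tends to $1$ as $k\to i\infty$.

For real $k\ne0$ we get $F=c\,\psi_V$. The vectors $\psi_V(x,-k,\cdot)$, $x\in\R^3$, span a dense subspace of $L_2(S^2)$, as the plane waves do. Comparing (\ref{jump}) and (\ref{RH2}) therefore gives $c(k)\Sigma_V(k)=\Sigma(k)c(-k)$. Hence $c(k)Q-Qc(-k)$ is compact, which means that $c(k,\theta)=c(-k,-\theta)$. So $c$ extends to a bounded entire function of $k$, and $c\equiv1$. $\square$

\section{Open sets of $s$-points}
\subsection{Theorems 3 and 4}
Let $B_r=\{|x|<r\}$.

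\begin{theorem}\label{t3}
Let $q_0$ be a potential without bound states, let $\eps>0$, and let $M\in\mathbb N$. There exist a potential $q$ and an open set ${\cal O}\subset B_1$ such that:
\begin{itemize}
\item $q$ obeys Convention \ref{c1} and has no bound states;
\item ${\rm supp}\,q\subset B_{1+\eps}$, and $|q-q_0|<\eps$ in $B_1$;
\item the volume of $B_1\setminus\cal O$ is less than $\eps$;
\item $\dim{\cal K}_a^+\ge M$ and $\dim{\cal K}_a^-=\dim{\cal D}_a\ge M$ for all $a\in\cal O$.
\end{itemize}
In particular, ${\cal O}\subset\Upsilon_q$, and (\ref{march}) is not uniquely solvable at any point of $\cal O$.
\end{theorem}

\begin{theorem}\label{t4}
There exist a potential $q$, which obeys Convention \ref{c1} and has no bound states, a ball $\cal O$, and a nonzero affine function $\ell$ with the following property. One has $q=0$ in $\cal O$, but for each $\lambda\in\R$ equation (\ref{march}) has a solution $\eta_\lambda$, regular in $\cal O$, such that
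$$-2\,\theta\cdot\nabla_x\eta_\lambda(x,0,\theta)=\lambda\,\ell(x),\qquad x\in{\cal O},\ \theta\in S^2.$$
\end{theorem}

The proofs are in section 3.5. We first reduce the question to finitely many solutions at zero energy. A coating then prescribes these solutions approximately, and a small correction makes them exactly axisymmetric on an open set.

\subsection{Jets and polynomials}
Let ${\cal P}^n_q$ be the space of solutions of $Hp=0$ in $\R^3$ that are $O(|x|^n)$ at infinity. Under Convention \ref{c1} its dimension is $(n+1)^2$ \cite{BV2}. The link between the jets of these solutions and $s$-points is due to \cite{BV2}. We need it for both parities and with multiplicities.

\begin{lemma}\label{l3}
Let $H$ have no bound states.

{\rm(i)} $\dim{\cal D}_a=\dim{\cal K}_a^-$.

{\rm(ii)} Suppose that $d$ linearly independent elements of ${\cal P}^n_q$ have zero $n$-jet at $a$. Then $\dim{\cal K}_a^+\ge d$ if $n$ is odd, and $\dim{\cal K}_a^-\ge d$ if $n$ is even.
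\end{lemma}
{\bf Proof}\quad (i) Take $a=0$. For $f\in C_0^\infty((0,\infty)\times S^2)$, the free solution of (\ref{sys1}), (\ref{sys2}) is $\frac1{2\pi}\int f_\tau(t+x\cdot\omega,\omega)\,d\omega$. Replacing plane waves by scattering solutions, we get
$$u^f(x,t)=\frac1{4\pi^2i}\int_\R\int_{S^2}e^{-ikt}\,k\,\hat f(k,-\theta)\,\psi(x,k,\theta)\,d\theta\,dk.$$
So $h\in{\cal D}_0$ if and only if $k\int h\psi\,dx\in{\cal H}^+$. By fact 3 and (\ref{jump}), the map $h\mapsto k\int h\psi\,dx$ is an isomorphism of $L_2(\R^3)$ onto ${\rm Ker}\,(J_0+I)$. This proves (i).

(ii) Put ${\cal Q}^{-2}={\cal Q}^{-1}=\{0\}$. Let ${\cal Q}^n$ consist of the smooth functions $u=O(|x|^n)$ with $Hu\in{\cal Q}^{n-2}$. These spaces increase with $n$, and ${\cal P}_q^n\subset{\cal Q}^n$. By induction,
$$\dim{\cal Q}^n\le(n+1)^2+\dim{\cal Q}^{n-2}\le\binom{n+3}3,$$
which is the dimension of the space of all $n$-jets. Hence there are $d$ independent constant coefficient operators $D$ of order at most $n$ such that $Du(a)=0$ for all $u\in{\cal Q}^n$.

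Expand $\psi=\sum k^j\psi^{(j)}$ at $k=0$. We have $H\psi^{(j)}=\psi^{(j-2)}$, and the integral equation gives $\psi^{(j)}=O(|x|^j)$. So $\psi^{(j)}(\cdot,\theta)\in{\cal Q}^j$ and $D\psi(a)=O(k^{n+1})$. By facts 1 and 2, the function $k^{-n-1}e^{-ik\theta\cdot a}D\psi(a)$ lies in ${\cal H}^+$, and $J_a$ multiplies it by $(-1)^{n+1}$. Its leading coefficient as $k\to\infty$ is the principal symbol of $D$, so it is nonzero for $D\ne0$. $\square$

\subsection{Coating}
The next lemma uses the freedom to connect distant parts of a three-dimensional conductor at will, a phenomenon studied in \cite{CS}.

\begin{lemma}\label{l4}
Let $B\Subset B'$ be concentric balls, let $q_1\in C^\infty(B')$ be real, and let $N=(n+1)^2-1$. Let $u_0>0$, $u_1,\dots,u_N$ be real solutions of $(-\Delta+q_1)u=0$ in $B'$. For every $\nu>0$ there exist a potential $q_2\in C_0^\infty(B')$, equal to $q_1$ in $B$, and real $p_0,\dots,p_N\in{\cal P}^n_{q_2}$ such that $\|p_i-u_i\|_{L_2(B)}<\nu$ and
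\begin{equation}\label{pos}
\int_{\R^3}\big(|\nabla u|^2+q_2|u|^2\big)\ge c_0\int_B|u|^2,\qquad u\in C_0^\infty(\R^3).
\end{equation}
The constant $c_0>0$ depends only on $B$, $B'$ and $u_0$.
\end{lemma}
{\bf Proof}\quad Fix concentric balls $B\Subset\Omega\Subset\Omega'\Subset B'$ and put $\sigma_1=u_0^2$. For small $\gamma>0$ the functions
$$w_j=\frac{1+\gamma u_j/u_0}{2N}\quad(1\le j\le N),\qquad w_0=1-\sum_{j\ge1}w_j$$
are positive in $\overline\Omega$ and sum to $1$. They solve $\nabla\cdot\sigma_1\nabla w=0$, and their span contains every $u_i/u_0$. So it suffices to approximate the functions $u_0w_j$.

\smallskip
\noindent{\it Step 1: rearranging the sphere.}\quad Polynomials of degree at most $n$ restrict to a space of dimension $N+1$ on $\partial\Omega$. Choose points $y_i\in\partial\Omega$ and a basis $Y_j$ of this space with $Y_j(y_i)=\delta_{ij}$.

Cut $\partial\Omega$ into small cells. Nearly fill each cell with finitely many disjoint closed discs labelled $0,\dots,N$, so that the share of the label $j$ is close to the value of $w_j$ there. Some diffeomorphism $g$ of $\partial\Omega$, isotopic to the identity, sends every disc with label $j$ into a small neighborhood of $y_j$: shrink the discs and then move their centers. As the construction is refined, $Y_j\circ g\to w_j$ weakly-$*$ in $L_\infty(\partial\Omega)$.

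Let $V_j$ solve $\nabla\cdot\sigma_1\nabla V_j=0$ in $\Omega$ with boundary value $Y_j\circ g$. By the Poisson formula, $V_j\to w_j$ pointwise and boundedly. Fix $g$ for which $V_j$ is as close to $w_j$ in $L_2(B)$ as we need.

\smallskip
\noindent{\it Step 2: an anisotropic coating.}\quad Extend $g$ to a diffeomorphism $\Gamma$ of $\R^3\setminus\Omega$ equal to the identity outside $\Omega'$. Separation of variables gives a harmonic function $Y^*_j=O(|x|^n)$ outside $\Omega$ with Cauchy data $(Y_j,0)$. Outside $\Omega$ put
$$V_j=Y^*_j\circ\Gamma,\qquad{\sf A}=\det(\Gamma')\,(\Gamma')^{-1}(\Gamma')^{-T}.$$
Then $V_j$ is locally Lipschitz in $\R^3$. Outside $\Omega$ it solves $\nabla\cdot{\sf A}\nabla V_j=0$, with zero conormal derivative on $\partial\Omega$.

Let ${\sf A}_\delta$ equal $\sf A$ outside $\Omega$ and $\delta\sigma_1$ inside. The equation $\nabla\cdot{\sf A}_\delta\nabla(V_j+z)=0$ has a unique solution $z\in\dot H^1(\R^3)$. With the normal derivative of $V_j$ taken from inside,
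$$\int{\sf A}_\delta\nabla z\cdot\nabla z=-\delta\int_{\partial\Omega}\sigma_1z\,\partial_rV_j\le C\delta\|\nabla z\|_{L_2(\R^3\setminus\Omega)}.$$
So the left side is $O(\delta^2)$, and $\|\nabla z\|_{L_2(\R^3)}=O(\delta^{1/2})$.

\smallskip
\noindent{\it Step 3: a scalar coating.}\quad By the Marino--Spagnolo theorem \cite{MS}, a bounded, symmetric, uniformly elliptic matrix on a bounded domain is the $G$-limit of scalar coefficients lying between two positive constants. Apply this to $\sf A$ in $\Omega'\setminus\overline\Omega$, and let $\lambda_0\le1$ be a lower bound for these coefficients. Fix $\delta$ so small that $z$ is negligible and $\delta\min_\Omega\sigma_1\le\lambda_0$.

Extend the scalar coefficients by $\delta\sigma_1$ in $\Omega$ and by $1$ outside $\Omega'$. Since $G$-convergence is local, they converge to ${\sf A}_\delta$. The corresponding solutions in $V_j+\dot H^1$ have bounded $\dot H^1$ parts, and their weak limits solve the limit equation (see \cite{JKO}). Hence they tend to $V_j+z$ in $L_2(B)$. Take a late term of the sequence and mollify it near $\overline{\Omega'}\setminus\Omega$. Bounded convergence almost everywhere again gives convergence of the solutions.

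We obtain a smooth $\sigma\ge\delta\min_\Omega\sigma_1$, equal to $\delta u_0^2$ in $B$, with $\sigma-1\in C_0^\infty(B')$. We also obtain solutions $v_j=O(|x|^n)$ of $\nabla\cdot\sigma\nabla v=0$ that are close to $w_j$ in $L_2(B)$. Put $q_2=\Delta\sqrt\sigma/\sqrt\sigma$. The functions $\sqrt{\sigma/\delta}\,v_j$ lie in ${\cal P}^n_{q_2}$ and approximate $u_0w_j$. For $u=\sqrt\sigma\,v$, the left side of (\ref{pos}) equals
$$\int\sigma|\nabla v|^2\ge\delta\min_\Omega\sigma_1\int|\nabla v|^2\ge c_0\int_B\delta\sigma_1|v|^2,$$
where the last step is Hardy's inequality. $\square$

\subsection{Gluing}
Let $Z_i$ be the Legendre polynomial of degree $i$, regarded as a function of $\omega_3=x_3/|x|$. Let ${\cal A}=\{r_0<|x|<r_1\}$ with $0<r_0<r_1$.

\begin{lemma}\label{l5}
Let $c>-1/4$ be transcendental. For $i=0,\dots,N$, let $U_i$ be a nonzero real solution of $(-\Delta+c|x|^{-2})u=0$ in $\cal A$ that is a radial function times $Z_i$. For every $\eps>0$ there is $\nu>0$ with the following property.

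Let $p_i$ be real solutions of the same equation with $\|p_i-U_i\|_{L_2({\cal A})}<\nu$ and
\begin{equation}\label{flux}
\int_{|x|=r}(p_i\,\partial_rp_j-p_j\,\partial_rp_i)=0.
\end{equation}
Then there exist a real $b\in C_0^\infty({\cal A})$ with $|b|<\eps$, and solutions of $(-\Delta+c|x|^{-2}+b)u=0$ equal to $p_i$ near $|x|=r_1$ and to $U_i$ near $|x|=r_0$.
\end{lemma}
We treat $-\log|x|$ as time and $b$ as a control, and cancel the error to first order on each of a sequence of shrinking intervals. This scheme is known in bilinear control of parabolic equations \cite{ACU}. In the plane, finitely many fields are joined across an annulus in \cite{X}.

\smallskip
\noindent{\bf Proof}\quad Put $t=-\log r$, $w=r^{1/2}u$ and $\beta=r^2b$. The equation becomes
\begin{equation}\label{cyl}
w''=\Lambda^2w+\beta w\qquad\text{on }(t_0,t_1)\times S^2,
\end{equation}
where $\Lambda$ acts on ${\cal S}_l$ as $\mu_l=\sqrt{(l+1/2)^2+c}$.

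The numbers $1,\mu_0,\mu_1,\dots$ are linearly independent over $\mathbb Q$. Indeed, multiply a supposed relation by all its variants with changed signs of the roots. The result is a polynomial in $c$ with rational coefficients, which must be zero. So one of the variants holds identically in $c$. This is impossible, since the roots have distinct branch points.

The functions $U_i$ become $w_i^0=\varphi_i(t)Z_i$, where $\varphi_i\ne0$ is a combination of $e^{\pm\mu_it}$. Let $\cal V$ be the real span of all $e^{\pm\mu_lt}Y$ with real $Y\in{\cal S}_l$, and put $[w,v]=\int_{S^2}(w'v-wv')$. We have $[w_i^0,w_j^0]=0$. Constants below depend only on $c$, $\cal A$ and the $U_i$.

\smallskip
\noindent{\it Step 1: relations.}\quad We claim that if $v_i\in\cal V$ and $\sum w_i^0v_i=0$, then
\begin{equation}\label{kosz}
v_i=\sum_j\gamma_{ij}w_j^0\quad\text{with constants }\gamma_{ij}=-\gamma_{ji}.
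\end{equation}
Let $v_{il}$ be the component of $v_i$ in ${\cal S}_l$. The product $w_i^0v_{il}$ contains only the exponents $\pm\mu_i\pm\mu_l$. By their independence, $v_{il}=0$ for $l>N$, and
$$\sum_iw_i^0v_{ii}=0,\qquad w_i^0v_{ij}+w_j^0v_{ji}=0\quad(i<j\le N).$$
A product of two nonzero elements of ${\cal S}_i$ has a nonzero component in ${\cal S}_{2i}$, because $|x|^2$ is irreducible and divides no nonzero harmonic polynomial. So the first relation gives $v_{ii}=0$, by descending induction on $i$.

In the second relation take a component of azimuthal order $m$, $0\le m\le j$:
$$\varphi_i\,a_j\,Z_iZ_j^{(m)}+a_i\,\varphi_j\,Z_jZ_i^{(m)}=0.$$
Here $a_j(t)$ and $a_i(t)$ are the coefficients in $v_{ij}$ and $v_{ji}$, and $Z^{(m)}$ is the $m$-th derivative. For $m\ge1$, evaluate at the largest zero of $Z_j$. There $Z_iZ_j^{(m)}\ne0$ by interlacing, so $a_j=0$ and both terms vanish. For $m=0$ we have $\varphi_ia_j+a_i\varphi_j=0$. The four functions $e^{(\pm\mu_i\pm\mu_j)t}$ are independent, so $a_j=\gamma_{ij}\varphi_j$ and $a_i=-\gamma_{ij}\varphi_i$. This proves (\ref{kosz}).

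\smallskip
\noindent{\it Step 2: the linear problem.}\quad For functions on $S^2$ put $\|g\|_\rho=\sum_le^{\rho l}\|g_l\|_{L_2}$. We have $\|g_l\|_\infty\le C(2l+1)^{1/2}\|g_l\|_{L_2}$, and a product $g_lh_{l'}$ has at most $2l+1$ nonzero components. Hence
\begin{equation}\label{prod}
\|gh\|_\rho\le C\delta^{-1}\|g\|_{\rho+\delta}\|h\|_\rho,\qquad\rho\ge0,\quad0<\delta\le1.
\end{equation}
For real Cauchy data $z=(z_i,z_i')_{i=0}^N$ at $t=\tau$, put $z_i^\pm=z_i'\pm\Lambda z_i$ and $\|z\|_\rho=\sum_{i,\pm}\|z_i^\pm\|_\rho$.

Let $\rho_0=(t_1-t_0)/4$, $\delta\le1$, $4\delta\le\rho\le\rho_0$ and $[\tau,\tau+\delta]\subset[t_0,t_1]$. Suppose that
\begin{equation}\label{comp}
[z_i,w_j^0]=[z_j,w_i^0]\quad\text{at }t=\tau.
\end{equation}
We construct a real $\beta\in C_0^\infty((\tau,\tau+\delta)\times S^2)$ such that
\begin{align}
&\iint\beta\,w_i^0v\,dt\,d\omega=-[z_i,v](\tau),\qquad v\in{\cal V},\ 0\le i\le N,\label{mom}\\
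&\sup_t\|\partial_t^j\beta\|_{\rho-2\delta}\le C_j\delta^{-C_j}\|z\|_\rho,\qquad j\ge0.\label{cost}
\end{align}
Put $s=t-\tau$. Fix $\chi\in C_0^\infty(0,1)$ with $\chi\ge0$ and $\int\chi=1$, and let $\chi_\delta(s)=\delta^{-1}\chi(s/\delta)$.

{\it High degrees.} Fix $i$, a degree $l>3N$, a sign $\varsigma=\pm1$, and $g\in{\cal S}_l$. We seek $\beta$ with
$$\iint\beta\,w_i^0\,e^{\varsigma\mu_ls}Y=(g,Y),\qquad Y\in{\cal S}_l,$$
for which the analogous integrals vanish for every other triple $(i',l',\varsigma')$.

We have $\|Z_iY\|\ge C^{-1}l^{-1}\|Y\|$ on ${\cal S}_l$. Indeed, the set $\{|Z_i|<\kappa\}$ has area $O(\kappa)$, so it carries at most half of $\|Y\|^2$ when $\kappa$ is a small multiple of $1/l$. Hence $(Z_i^2\tilde g)_l=g$ for some $\tilde g\in{\cal S}_l$ with $\|\tilde g\|\le Cl^2\|g\|$.

Take $\beta=f(s)Z_i\tilde g$. The angular integrals vanish unless $|l'-l|\le2N$. So only the exponents $\lambda=\pm\mu_{i'}\pm\mu_{l'}$ with $i'\le N$ and $|l'-l|\le2N$ matter. Their number is bounded, and they are distinct because $l'>N$. Their gaps are bounded below uniformly in $l$, because $\mu_{l'}-l'\to1/2$ and the numbers $\pm\mu_{i'}$ are distinct modulo $1$.

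In $\varphi_i(\tau+s)e^{\varsigma\mu_ls}$ choose the term $\alpha e^{\lambda_*s}$ with the larger $|\alpha|$, so that $|\alpha|\ge C^{-1}$. Put
$$f=\frac1\alpha\prod_{\lambda\ne\lambda_*}\frac{-\partial_s-\lambda}{\lambda_*-\lambda}\ \big(e^{-\lambda_*s}\chi_\delta\big).$$
Integration by parts shows that $\int fe^{\lambda s}ds$ equals $1/\alpha$ for $\lambda=\lambda_*$ and vanishes for the other exponents. So $\beta$ has the required integrals. Since $|\partial_s^jf|\le C_j(l/\delta)^{C_j}e^{l\delta}$,
$$\|\partial_t^j\beta\|_{\rho-2\delta}\le C_j(l/\delta)^{C_j}e^{(\rho-\delta)l}\|g\|\le C_j'\delta^{-C_j'}\|g\|_\rho.$$

{\it Low degrees.} Let $\cal E$ be the finite-dimensional space of sums $\sum w_i^0v_i$, where the $v_i\in\cal V$ contain only degrees $l\le3N$. By (\ref{kosz}) and (\ref{comp}), the rule $\sum w_i^0v_i\mapsto-\sum[z_i,v_i](\tau)$ defines a functional on $\cal E$, of norm at most $C\|z\|_\rho$. All elements of $\cal E$ solve one constant coefficient ordinary differential equation in $t$. So Taylor's formula gives $\iint\chi_\delta y^2\ge C^{-1}\delta^C\|y\|^2$ for $y\in\cal E$. The functional is therefore represented by some $\beta=\chi_\delta y$ with $y\in\cal E$, and this $\beta$ obeys (\ref{cost}).

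This $\beta$ satisfies (\ref{mom}) in the degrees $l\le3N$ and contributes nothing in the degrees $l>5N$. For each $i$, each $l>3N$ and each sign, add the high degree control that supplies the missing integrals. Since $[z_i,e^{\mp\mu_ls}Y](\tau)=(z_i^\pm,Y)$, the series converges, and its sum satisfies (\ref{mom}) and (\ref{cost}).

\smallskip
\noindent{\it Step 3: one interval.}\quad Let the Cauchy data $w_i=w_i^0+z_i$ at $\tau$ satisfy $[w_i,w_j]=0$, and let $\xi=\|z\|_\rho\le1$. Then (\ref{comp}) holds up to the error $[z_i,z_j]=O(\xi^2)$. We can make it exact by changing $z$ by $O(\xi^2)$ in the degrees $l\le N$. Let $\beta$ be the control of Step 2 for the changed data.

The Cauchy problem for (\ref{cyl}) with the original data reads
$$z_i^\pm(\tau+s)=e^{\pm s\Lambda}z_i^\pm(\tau)+\int_0^se^{\pm(s-s')\Lambda}\big(\beta w_i^0+\beta z_i\big)(\tau+s')\,ds',$$
where $z_i=\frac12\Lambda^{-1}(z_i^+-z_i^-)$. We have $\|e^{\pm s\Lambda}g\|_{\rho'-s}\le C\|g\|_{\rho'}$ for $0\le s\le1$. Together with (\ref{prod}) and (\ref{cost}), this shows that the system is a contraction in the norm $\sup_{0\le s\le\delta}\|z(\tau+s)\|_{\rho-3\delta-s}$, provided $C\delta^{-C}\xi\le1/2$. Its solution has norm at most $C\delta^{-C}\xi$.

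At $s=\delta$, by (\ref{mom}), the integral of the term $\beta w_i^0$ cancels the first term up to $O(\xi^2)$. The term $\beta z_i$ is also quadratic. Thus, for some constant $K\ge1$,
\begin{equation}\label{quad}
\|z(\tau+\delta)\|_{\rho-4\delta}\le K\delta^{-K}\xi^2\qquad\text{whenever }K\delta^{-K}\xi\le1.
\end{equation}
All the $w_i$ solve the same equation, so the relations $[w_i,w_j]=0$ persist.

\smallskip
\noindent{\it Step 4: iteration.}\quad Start at the midpoint $\tau_0$ of $(t_0,t_1)$ with the Cauchy data of $r^{1/2}p_i$. Their brackets vanish by (\ref{flux}), and separation of variables gives $\xi_0:=\|z(\tau_0)\|_{\rho_0}\le C\nu$. Put
$$\delta_m=2^{-m}\min(1,\rho_0/16),\qquad\tau_{m+1}=\tau_m+\delta_m,\qquad\rho_{m+1}=\rho_m-4\delta_m.$$
Then $\rho_m\ge\rho_0/2$ and $\tau_\infty:=\lim\tau_m<t_1$. By (\ref{quad}), the numbers $X_m=2^KK\delta_m^{-K}\|z(\tau_m)\|_{\rho_m}$ satisfy $X_{m+1}\le X_m^2$. So for small $\nu$ the iteration continues indefinitely, and $X_m\le X_0^{2^m}$.

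By (\ref{cost}), the resulting $\beta$ tends to zero with all its derivatives as $t\to\tau_\infty$, and $\sup|\beta|\to0$ as $\nu\to0$. Also $z_i,z_i'\to0$ uniformly as $t\to\tau_\infty$. Extend $\beta$ by zero outside $(\tau_0,\tau_\infty)$. Put $w_i=r^{1/2}p_i$ for $t\le\tau_0$ and $w_i=w_i^0$ for $t\ge\tau_\infty$. These are weak solutions of (\ref{cyl}), and they are smooth by ellipticity. $\square$

\subsection{Proving Theorems \ref{t3} and \ref{t4}}
We first note that an inequality of the form (\ref{pos}) excludes bound states and implies Convention \ref{c1}. Indeed, a decaying zero energy solution is $O(r^{-1})$ with gradient $O(r^{-2})$. So it can be inserted in (\ref{pos}), and it makes the left side zero. It therefore vanishes in $B$, and hence everywhere by unique continuation.

\medskip
{\bf Theorem \ref{t3}.}\quad Put $B=B_1$, $B'=B_{1+\eps}$, $n=M+2$ and $N=(n+1)^2-1$. Since $-\Delta+q_0\ge0$, its first Dirichlet eigenvalue $\lambda_1$ in $B'$ is positive.

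Nearly fill $B$ with finitely many small disjoint closed balls $K_\alpha$ with centers $x_\alpha$. If they are small enough, there is a potential $q_1$ with $|q_1-q_0|<\min(\eps,\lambda_1)/2$ that has two properties. It is radial about $x_\alpha$ near each $K_\alpha$. It equals $c_\alpha|x-x_\alpha|^{-2}$, with a transcendental $c_\alpha>-1/4$, in a thin shell ${\cal A}_\alpha\subset K_\alpha$ adjacent to $\partial K_\alpha$. Let $\cal O$ be the union of the open balls enclosed by the shells. We may assume that $B\setminus\cal O$ has volume less than $\eps$.

The solution $u_0$ of $(-\Delta+q_1)u=0$ in $B'$ with boundary value $1$ is positive. It fixes the constant $c_0$ of Lemma \ref{l4}. Near $K_\alpha$ let $U_{\alpha,i}$, $0\le i<N$, be nonzero smooth solutions of the same equation that are a radial function times $Z_i$, in coordinates centered at $x_\alpha$. Take $\nu$ from Lemma \ref{l5} for all these families, with the bound $\min(\eps,c_0)/2$ on $b$.

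The set $B'\setminus\bigcup K_\alpha$ is connected. So by the Runge--Lax--Malgrange theorem \cite{Ma}, solutions defined near $\bigcup K_\alpha$ are uniform limits on this set of solutions in $B'$. Choose real solutions $u_1,\dots,u_N$ in $B'$ with $\|u_{i+1}-U_{\alpha,i}\|_{L_2(K_\alpha)}<\nu/2$. Apply Lemma \ref{l4} with $\nu/2$ to get $q_2$ and $p_1,\dots,p_N$. Green's formula in $K_\alpha$ gives (\ref{flux}), so Lemma \ref{l5} applies in each shell and yields corrections $b_\alpha$.

Put $q=q_2+\sum b_\alpha$. It satisfies (\ref{pos}) with $c_0/2$, and the first three assertions of the theorem follow. The glued solutions span a subspace of codimension one in ${\cal P}_q^n$, whose elements are axisymmetric in each ball of $\cal O$. For $m\le n$, its intersection with ${\cal P}_q^m$ has dimension at least $(m+1)^2-1$.

Let $\varrho$ be the distance to the axis. Off the axis, the equation determines the $m$-jet of an axisymmetric solution from the $2m+1$ numbers $\partial_3^ju$, $j\le m$, and $\partial_3^j\partial_\varrho u$, $j<m$. So on our subspace the $m$-jet map at $a\in\cal O$ has rank at most $2m+1$. By continuity this holds on the axis too. Its kernel in ${\cal P}_q^m$ thus has dimension at least $m^2-1$. Lemma \ref{l3} with $m=n-1$ and $m=n$ gives the last assertion. $\square$

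\medskip
{\bf Theorem \ref{t4}.}\quad Let $q_*\ge0$ be a radial potential that vanishes in $B_{1/2}$ and equals $\pi|x|^{-2}$ for $3/4<|x|<1$. Let $U_0>0,U_1,U_2,U_3$ be nonzero smooth solutions of $(-\Delta+q_*)U=0$, with $U_i$ a radial function times $Z_i$. Let $\iota$ be the inversion in the unit sphere centered at $y=(3,0,0)$. The Kelvin transforms $u_i=|x-y|^{-1}U_i\circ\iota$ are solutions for $q_1=|x-y|^{-4}q_*\circ\iota$ near the closure of the ball $B=\iota(B_1)$.

Apply Lemma \ref{l4} to them with $n=1$. Transform the resulting $p_0,\dots,p_3$ back to $B_1$, apply Lemma \ref{l5} in $3/4<|x|<1$, and transform forward again. As before, the tolerances are chosen so that the correction to the potential is less than $c_0/2$. We get a potential $q$ that obeys Convention \ref{c1}, has no bound states, and vanishes in the ball ${\cal O}=\iota(B_{1/2})$. A basis of ${\cal P}_q^1$ coincides in $\cal O$ with $u_0,\dots,u_3$.

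The Kelvin transform turns $x_1\partial_2-x_2\partial_1$ into a first order operator $D=X\cdot\nabla+X_0$ that annihilates the $u_i$. The field $X$ is a conformal Killing field. So ${\rm div}\,X$ is affine and
$$\theta\cdot\nabla(X\cdot\theta)=\tfrac13\,{\rm div}\,X,\qquad\theta\in S^2.$$
Moreover, $X$ vanishes on the image of the $x_3$-axis, which lies on a circle. No nonzero Killing field does so. Hence $\ell:=-\frac23\,{\rm div}\,X\not\equiv0$.

The Taylor coefficients $\psi^{(0)}$ and $\psi^{(1)}$ lie in ${\cal P}_q^1$, so $D\psi=O(k^2)$ in $\cal O$. By (\ref{eta}),
$$e^{-ik\theta\cdot x}D\psi=ik\,X\cdot\theta+c(x,\theta)+\hat\zeta$$
with a regular $\zeta$. Let $\eta_*$ be the regular function with $\partial_s^2\eta_*=-\zeta$. Then
$$k^2\hat\eta_*=ik\,\eta_*|_{s=0}-\partial_s\eta_*|_{s=0}+\hat\zeta.$$
Both displayed expressions are $O(k^2)$ as $k\to0$, and their difference is affine in $k$. So they coincide, and $\eta_*|_{s=0}=X\cdot\theta$. By (\ref{jump}), $\hat\eta_*=k^{-2}e^{-ik\theta\cdot x}D\psi$ lies in ${\cal K}_x^+$. Thus $\eta_\lambda=\eta+\lambda\eta_*$ solves (\ref{march}) in $\cal O$, and there
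$$-2\,\theta\cdot\nabla_x\eta_\lambda|_{s=0}=q+\lambda\ell=\lambda\ell.\qquad\square$$

\subsection{Comments}
\begin{itemize}
\item The conditions (\ref{thr}) with $l\le L$ are finitely many scalar equations, whereas $M$ in Theorem \ref{t3} is arbitrary. So the number $L$ in Theorem \ref{t1} cannot be chosen independently of the potential.
\item The potentials of Theorem \ref{t3} are close to $q_0$ only in $B_1$. We have no bound on them in the outer shell. Whether $s$-points can cover the whole support of a nonzero potential obeying Convention \ref{c1} is not decided here.
\item In Theorem \ref{t2}(ii), compactness of the support of $V$ is a hypothesis. We have not expressed it directly in terms of $\Sigma$.
\end{itemize}

\bigskip
\noindent{\bf MSC:} 35R30, 35P25, 81U40, 47A68, 93B05

\bigskip
\noindent{\bf Key words:} $3\rm d$ inverse scattering, Marchenko equation, Riemann--Hilbert problem, Newton's miracle, $s$-points, threshold conditions.

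\end{document}
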